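\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand\ST{\mathrm{ST}}
\newcommand\CST{\mathcal{C}(\mathrm{ST})}
\newcommand\MSA{\mathcal{M}(\mathrm{SA})}
\newcommand\vc{\mathrm{vc}}
\newcommand\MSAMin{\textsc{MSA Minimization}}
\newcommand\CSTMin{\textsc{CST Minimization}}

\title{\textbf{Simple Hardness Proofs for Labeling Simplicial Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Minimal Simplex Automaton and the Compressed Simplex Tree are two representations of a simplicial complex whose sizes depend on the order of the vertices. Boissonnat, Karthik and Tavenas stated that choosing the best order is NP-complete for both. We prove this by two direct reductions from Vertex Cover on arbitrary graphs. Each rests on an exact formula for the size, valid for every order. For the Compressed Simplex Tree, the new proof also repairs the result, since the original reduction is incorrect. We include a short proof of the space lower bound from the same paper.
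\end{abstract}

\section{Introduction}

Once the vertices of a simplicial complex are numbered, each simplex can be spelled as an increasing word. The Simplex Tree of Boissonnat and Maria \cite{BM14} is the trie of these words. Boissonnat, Karthik and Tavenas \cite{BKT} shrink this trie by sharing its repeated parts, and obtain the Compressed Simplex Tree and the Minimal Simplex Automaton. How much can be shared depends on the numbering, or \emph{labeling}, of the vertices.

Hardness results for choosing the order in a trie go back to Comer and Sethi \cite{CS77}. Boissonnat and Mazauric \cite{BM16} obtained such results for trees that store the maximal simplices of a complex. The argument credited to them in \cite[Theorem 2]{BKT} uses the fact that the first vertices of the edges of an ordered graph form a vertex cover. Both of our reductions also rely on this idea.

The result of \cite{BKT} that we take as its main theorem is that optimal labeling is NP-complete for the Minimal Simplex Automaton and for the Compressed Simplex Tree (Theorems 3 and 4 there).\footnote{All references to statements and proofs in \cite{BKT} are to the arXiv version.} Each of the two original arguments first shows that Vertex Cover is hard on a special class of graphs, and then brings an arbitrary solution into a normal form. For the automaton, the graphs are square-free and transitions are rewired. For the tree, the complex is a cone over a ``King-Maker'' graph, and exchange arguments move the apex to the last position and the king to the first. The exchange for the apex fails, and so does the reduction (Example~\ref{ex:cone}). We know of no later proof of either result.

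In this paper, we prove both results without special graph classes and without normal forms. We use complexes in which no two triangles share an edge, so that the effect of compression can be counted exactly under any labeling. For the automaton, we add all possible edges. The states of the vertices are then all distinct, and it only remains to count the last vertices of the triangles. For the tree, we replace each vertex of the graph by a triangle. A triangle saves at most one arc of the tree, and two adjacent triangles cannot both save one. Attaching a triangle to each edge and blowing up vertices into cliques are standard constructions; what we add is the two counts. The only outside facts used are the Myhill--Nerode theorem and the NP-completeness of Vertex Cover.

The main theorem is stated below as Theorems~\ref{thm:msa} and~\ref{thm:cst}. Its proof consists of Lemmas~\ref{lem:msa} and~\ref{lem:cst} and the two reductions of Section~\ref{sec:label}. We also reprove the other two theorems original to \cite{BKT}: the space lower bound (Theorem~\ref{thm:lb}, which is independent of the rest) and the hardness result for finite languages (Corollary~\ref{cor:lang}). Appendix~\ref{app:pure} shows that hardness persists for pure complexes of the dimensions used in \cite{BKT}.

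\section{Definitions and a Space Lower Bound}

A \emph{simplicial complex} $K$ on a set of $n$ vertices is a family of subsets, called \emph{simplices}, that contains all singletons and is closed under taking subsets. We include the empty simplex. A simplex with $j+1$ vertices has dimension $j$, and the dimension of $K$ is the largest dimension of a simplex. Simplices of dimension 1 and 2 are \emph{edges} and \emph{triangles}, and the two vertices of an edge are \emph{neighbors}. We call $K$ \emph{pure} when its maximal simplices all have equal dimension.

Graphs are finite and simple. A \emph{vertex cover} of a graph $G=(V,E)$ is a set of vertices that meets every edge, and $\vc(G)$ is the least size of such a set. Given $G$ and an integer $t$, it is NP-complete to decide whether $\vc(G)\le t$ \cite{K72}. We may assume that $E\neq\emptyset$ and that $G$ has no isolated vertex.

The following is Theorem 1 of \cite{BKT}. The proof given there, and adapted in \cite{BK}, chooses $k-n$ simplices and then builds a padding that depends on the choice. We use the same counting idea, but fix one padding in advance. For odd $n$, binomial coefficients are read as polynomials in their upper argument.

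\begin{theorem}\label{thm:lb}
Let $d\ge2$ and $k\ge n+1$. A data structure able to represent every $d$-dimensional complex on $n$ vertices with $k$ maximal simplices needs at least $\log\binom{\binom{n/2}{d+1}}{k-n}$ bits. For fixed $\varepsilon\in(0,1)$, this quantity is $\Omega(kd\log n)$ whenever $\frac2\varepsilon n\le k\le n^{(1-\varepsilon)d}$ and $d\le n^{\varepsilon/3}$. The bound holds even if only pure complexes are represented.
\end{theorem}

\begin{proof}
Put $N=\binom n{d+1}$ and $M=\binom{n/2}{d+1}$. The bound is void unless $d+1\le n/2$ and $k-n\le M$, so assume both. Then $n\ge6$, $N\ge\binom n2\ge 2n$ and $N\ge2^{d+1}M$, whence $N-n\ge N/2\ge M$.

Take as maximal simplices the $n$ cyclic intervals $\{i,\dots,i+d\}$ modulo $n$, together with any $k-n$ of the other $N-n$ sets of size $d+1$. This gives $\binom{N-n}{k-n}\ge\binom M{k-n}$ distinct pure complexes with the required parameters, and they need distinct encodings.

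In the stated range, $k-n\ge k/2$, and $2(d+1)\le n^{\varepsilon/2}$ for large $n$. We apply $\binom xj\ge(x/j)^j$ twice. First, $M\ge n^{(1-\varepsilon/2)d}\ge kn^{\varepsilon d/2}$. Then,
\[
\log\binom M{k-n}\ \ge\ (k-n)\log\frac Mk\ \ge\ \frac\varepsilon4\,kd\log n.\qedhere
\]
\end{proof}

\section{Size of the Simplex Tree after Compression}\label{sec:size}

Fix a labeling of $K$, that is, a bijection from its vertices to $\{1,\dots,n\}$, and identify each vertex with its label. The \emph{last} vertex of a nonempty simplex is its largest one.

The \emph{Simplex Tree} $\ST$ has one node per simplex, with $\emptyset$ as the root. A nonempty simplex $\sigma$ stores its last vertex $v$ and is a child of $\sigma\setminus\{v\}$. We call the edges of this tree \emph{arcs}, to distinguish them from the edges of $K$. The downward paths from a node $\sigma$ spell the members of its \emph{residual}
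\[
R(\sigma)=\{\rho \mid \sigma\cup\rho\in K,\text{ and every vertex of $\rho$ is larger than every vertex of $\sigma$}\}.
\]
In particular, $\sigma$ is a leaf exactly when $R(\sigma)=\{\emptyset\}$.

Call $K$ \emph{linear} if it has dimension 2 and no two of its triangles share an edge. In such a complex, the node of a triangle has no child and the node of an edge has at most one. Hence:
\begin{quote}
$(\ast)$ In a linear complex, the nodes of depth at least 2 that are not leaves are the edges $\{a,b\}$, one for each triangle $a<b<c$. For these, $R(\{a,b\})=\{\emptyset,\{c\}\}$.
\end{quote}

\subsection{Minimal Simplex Automaton}

The \emph{Minimal Simplex Automaton} $\MSA$ is the smallest deterministic automaton that accepts the simplices of $K$, written as increasing words. As in \cite{BKT}, it has no dead state, and \textbf{its size $|\MSA|$ is its number of states}. By the Myhill--Nerode theorem \cite{N58}, the states of the minimal automaton of a language $L$ correspond to the distinct nonempty sets $\{y\mid xy\in L\}$, where $x$ ranges over all words. So $|\MSA|$ is the number of distinct residuals $R(\sigma)$ with $\sigma\in K$.

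\begin{lemma}\label{lem:msa}
Let $K$ be a linear complex in which any two vertices are neighbors and every vertex lies in a triangle. Under any labeling,
\[
|\MSA|=n+|Z|,
\]
where $Z$ is the set of last vertices of the triangles.
\end{lemma}

\begin{proof}
The residuals $R(\emptyset),R(\{1\}),\dots,R(\{n\})$ contain $n,n-1,\dots,0$ singletons respectively, so they are distinct. The last of them is the residual of all leaves. By $(\ast)$, the remaining nodes have the residuals $\{\emptyset,\{c\}\}$ with $c\in Z$. Each of these contains one singleton, so it is in the first list only if it equals $R(\{n-1\})=\{\emptyset,\{n\}\}$. Since vertex $n$ lies in a triangle, $n\in Z$. The total is $(n+1)+|Z|-1$.
\end{proof}

\subsection{Compressed Simplex Tree}

The \emph{Compressed Simplex Tree} $\CST$ keeps a single copy of identical subtrees of $\ST$, whatever their depths \cite[Section 3.1 and Appendix A]{BKT}. Thus two nodes merge exactly when they store the same vertex and have the same residual. The merged node keeps one copy of their outgoing arcs. \textbf{The sizes $|\ST|$ and $|\CST|$ are numbers of arcs.} Note that $|\ST|$ is the number of nonempty simplices, which does not depend on the labeling.

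Call a triangle $a<b<c$ \emph{tight} if $c$ is the only neighbor of $b$ that is larger than $b$.

\begin{lemma}\label{lem:cst}
Let $K$ be a linear complex. Under any labeling,
\[
|\CST|=|\ST|-(\text{number of tight triangles}).
\]
\end{lemma}

\begin{proof}
Merging leaves removes no arc. By $(\ast)$, a non-leaf node that stores $b$ is either $\{b\}$ or the edge $\{a,b\}$ of a triangle $a<b<c$. Such an edge has residual $\{\emptyset,\{c\}\}$ and one outgoing arc. Two such edges cannot merge, because their triangles would share $\{b,c\}$. The edge $\{a,b\}$ merges with $\{b\}$ exactly when $R(\{b\})=\{\emptyset,\{c\}\}$, that is, when its triangle is tight. This merge removes one arc.
\end{proof}

\section{Dependence on the Labeling}\label{sec:label}

An instance of \MSAMin\ consists of a complex $K$ and an integer $\alpha$. The question is whether some labeling of $K$ gives $|\MSA|\le\alpha$. \CSTMin\ asks the same question about $|\CST|$.

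The complex is given by the list of its simplices or, equivalently, by the Simplex Tree to be compressed. Both problems are then in NP: given a labeling, all residuals can be listed and compared in polynomial time, and this yields both sizes. Our hard instances have dimension at most 2, so hardness also holds when only the maximal simplices are listed. Each complex below is plainly computable in polynomial time from the graph $G=(V,E)$.

\subsection{Labeling the Minimal Simplex Automaton}

\begin{theorem}\label{thm:msa}
\MSAMin\ is NP-complete.
\end{theorem}

\begin{proof}
For each edge $e=uv$ of $G$, add a new vertex $p_e$ and the triangle $\{u,v,p_e\}$. Let $K$ consist of these triangles and of all sets of at most two of the $n=|V|+|E|$ vertices. Lemma~\ref{lem:msa} applies, so $|\MSA|=n+|Z|$ under every labeling.

The set $Z$ meets every triangle. Replacing each $p_e\in Z$ by an endpoint of $e$ therefore gives a vertex cover of $G$, and so $|Z|\ge\vc(G)$. Conversely, give the largest labels to a minimum vertex cover $C$. Every triangle meets $C$, so $Z\subseteq C$.

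The least possible size is thus $n+\vc(G)$, and $\vc(G)\le t$ if and only if $(K,\,n+t)$ is a yes-instance.
\end{proof}

Theorem 5 of \cite{BKT} follows at once.

\begin{corollary}\label{cor:lang}
For an order $\theta$ on the alphabet of a language $L$, let $L_\theta$ be obtained by deleting repeated letters from each word and sorting it by $\theta$. Given a finite list of words $L$ and an integer $x$, it is NP-hard to decide whether some $L_\theta$ is accepted by a deterministic automaton with fewer than $x$ states.
\end{corollary}

\begin{proof}
Given $(K,\alpha)$, let $L$ have one word per simplex of $K$. Take $x=\alpha+1$, or $x=\alpha+2$ if a dead state is counted.
\end{proof}

\subsection{Labeling the Compressed Simplex Tree}

\begin{theorem}\label{thm:cst}
\CSTMin\ is NP-complete.
\end{theorem}

\begin{proof}
Take vertex-disjoint triangles $T_v$, one for each $v\in V$, with their faces. For each $uv\in E$, add the nine edges between $T_u$ and $T_v$, and add no further triangle. The resulting complex $K$ is linear, and $|\ST|=7|V|+9|E|$. By Lemma~\ref{lem:cst}, under every labeling,
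\[
|\CST|=6|V|+9|E|+|Y|,\qquad\text{where } Y=\{v\in V\mid T_v\text{ is not tight}\}.
\]

Let $uv\in E$. The middle vertices of $T_u$ and $T_v$ are neighbors, so the smaller of the two has a larger neighbor outside its own triangle. That triangle is not tight. Hence $Y$ is a vertex cover of $G$, and $|Y|\ge\vc(G)$.

Conversely, let $C$ be a minimum vertex cover, and give the smallest labels to the vertices of the triangles $T_u$ with $u\in C$. If $v\notin C$, every edge leaving $T_v$ goes to one of these triangles, and hence to a smaller vertex. So $T_v$ is tight, and $Y\subseteq C$.

The least possible size is thus $6|V|+9|E|+\vc(G)$, and $\vc(G)\le t$ if and only if $(K,\,6|V|+9|E|+t)$ is a yes-instance.
\end{proof}

We now explain why a different complex from that of \cite{BKT} was needed. The reduction there starts from a King-Maker graph $G$, which is a graph with a vertex adjacent to all others and a vertex of degree one. It adds an apex $z$ and a triangle $\{z,u,v\}$ for each $uv\in E$. It then asserts that $\vc(G)\le t$ if and only if some labeling gives $|\CST|\le2|V|+|E|+t$.

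Suppose, however, that $z$ gets the smallest label. Then $R(\{z,v\})=R(\{v\})$ for each $v\in V$, so these two nodes merge. Only the arcs leaving the root, the node $\{z\}$ and the nodes $\{v\}$ remain, and
\[
|\CST|=(|V|+1)+|V|+|E|.
\]
The answer is therefore yes for every $t\ge1$, whatever the value of $\vc(G)$.

\begin{example}\label{ex:cone}
Let $G$ have the edges $12$, $13$, $23$ and $14$, as in the figure that accompanies the proof of Theorem 4 in \cite{BKT}. The order $z,1,2,3,4$ gives $13=2|V|+|E|+1$ arcs, although $\vc(G)=2$. The order $1,2,3,4,z$ gives $14$ arcs. This refutes Claim 1 of \cite{BKT}, according to which moving the apex to the last position never increases the size.
\end{example}

\section{Discussion and Conclusion}

In both reductions, the least size is an explicit term plus $\vc(G)$, and a vertex cover can be read directly from any labeling. This is why no labeling has to be improved or normalized. The two structures detect the cover differently: the automaton pays for each distinct last vertex of a triangle, while the tree pays for each triangle that is not tight.

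Appendix~\ref{app:pure} gives hardness for pure complexes of dimension 1 for the automaton, and of dimension 2 for the tree. Neither dimension can be lowered. In dimension 0 all labelings give the same automaton, and in dimension at most 1 only leaves of the tree merge, so that $|\CST|=|\ST|$.

\appendix

\section{Hardness for Pure Complexes}\label{app:pure}

Theorems 3 and 4 of \cite{BKT} are stated for arbitrary complexes, but the instances built there are pure, of dimension 1 and 2 respectively. We recover these restrictions here. Nothing above depends on this appendix.

\subsection{Minimal Simplex Automaton}

The use of graphs without 4-cycles in the next proof comes from \cite{BKT}, and the subdivision is due to Poljak \cite{P74}.

\begin{proposition}
\MSAMin\ is NP-complete for pure complexes of dimension 1.
\end{proposition}

\begin{proof}
Let $H$ be obtained from $G$ by replacing each edge by a path with two new inner vertices. Then $H$ has no 4-cycle, and $\vc(H)=\vc(G)+|E|$. Indeed, a cover of $G$ extends to $H$ with one inner vertex per path. Conversely, a cover of $H$ contains an inner vertex of each path, and contains both if it misses both ends. Deleting all inner vertices, and adding one end in the latter case, gives a cover of $G$ that is smaller by at least $|E|$.

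View $H$ as a complex, fix a labeling, and let $N^+(x)$ be the set of neighbors of $x$ that are larger than $x$. The root and the leaves account for two residuals, so $|\MSA|=2+r$, where $r$ is the number of distinct nonempty sets $N^+(x)$. Select one vertex for each such set. For a singleton, select its element. A larger set equals $N^+(x)$ for only one $x$, as $H$ has no 4-cycle; select this $x$. Every edge $x<y$ has $y\in N^+(x)$, so $x$ or $y$ is selected. Hence $r\ge\vc(H)$.

If a minimum cover gets the smallest labels, then $N^+(x)=\emptyset$ for all $x$ outside it, and $r\le\vc(H)$. The least possible size is therefore $2+|E|+\vc(G)$.
\end{proof}

\subsection{Compressed Simplex Tree}

\begin{proposition}
\CSTMin\ is NP-complete for pure complexes of dimension 2.
\end{proposition}

\begin{proof}
Start from the complex of Theorem~\ref{thm:cst}. For each of the $9|E|$ edges $xy$ that join two triangles, add a new vertex $p_{xy}$ and the triangle $\{x,y,p_{xy}\}$. The result is pure and linear. As before, the vertices $v$ for which $T_v$ is not tight form a vertex cover of $G$. So at most $9|E|+|V|-\vc(G)$ triangles are tight.

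To attain this number, take the order built from $C$ in the proof of Theorem~\ref{thm:cst}, and insert each $p_{xy}$ between $x$ and $y$. Every new triangle is tight, because its middle vertex has only two neighbors. For $v\notin C$, every edge leaving $T_v$ still goes to a smaller vertex, so $T_v$ remains tight. By Lemma~\ref{lem:cst}, the least possible size is $|\ST|-9|E|-|V|+\vc(G)$.
\end{proof}

\end{document}
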